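\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Codimension two scrolls on quadrics:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[tm]{Fact}

\newcommand{\pn}[1]{\mathbb{P}^{#1}}
\newcommand{\Q}[1]{\mathcal{Q}^{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
De Cataldo proved that there are exactly five types of nonsingular
codimension two scrolls on the quadrics $\Q{n}$, $n\geq 5$. We give a
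short proof. The degree is bounded by counting the trisecant lines
through a general point of $\Q{5}$.
\end{abstract}

\section{INTRODUCTION}

The codimension two scrolls on $\Q{n}$, $n\geq 5$, were classified by
de Cataldo in \cite{dC}, on the model of Ottaviani's work on $\pn{5}$
\cite{ott-scroll}. We know of no other proof. The hardest case is that of
threefolds on $\Q{5}$ which are scrolls over a surface. There \cite{dC}
obtains the bound $d\leq 42$ for the degree from genus bounds for curves on
$\Q{3}$, a lifting criterion and an inequality for Segre classes, and then
removes the degrees $18,24,30,36,42$ by means of Hilbert functions. The rest
of that proof uses classification lists of varieties of low degree,
adjunction theory, and a system of twenty linear equations in seventeen
unknowns.

We prove the same result, Theorem \ref{main}, including the existence of all
five types, without these tools. There are three changes. First, the degree
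bound comes from a single inequality. The number of trisecant lines through a
general point of $\Q{5}$ cannot be negative, and for a scroll of degree
$d\neq 8$ over a surface this number is
$$
\frac{d}{144}\,\bigl[\,24-(d-6)(d-12)\,\bigr].
$$
Since $d$ turns out to be a multiple of $6$, only $d=6$ and $d=12$ are left.
Second, the Chern character and a bound on $b_2$ dispose of the fourfolds in
a few lines. Third, we construct the examples of degree $8$ and $12$ inside
flag varieties, where they are visibly scrolls.

The ingredients have the following sources. Deriving relations on the base of
a scroll from the Chern classes of its normal bundle is the method of
\cite{ott-scroll} and \cite{dC}; see also \cite{fuj-note}. The trisecant
number is an instance of the triple point formula \cite{kl}. We derive it
directly, from a presentation of the kind used by Lazarsfeld in \cite{laz}.
The corresponding quadrisecant formula in $\pn{5}$ is due to Kwak and to
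De Poi, and Mezzetti used it to rule out a threefold of degree $12$; see the
introduction to \cite{dp}. Lemma \ref{secants} is an easy case of the secant
lemmas of Ran and of Gruson and Peskine \cite{ran}, \cite{gp}. The bound on
$b_2$ adapts Hartshorne's proof of Barth's theorem \cite{ha-small}. The
examples of degree $8$ and $12$ are de Cataldo's degeneracy loci in another
form, and the $K3$ surfaces which appear are Mukai's \cite{mu}.

Section \ref{prel} deals with arbitrary subvarieties of codimension two and
contains the inequality. Section \ref{scrolls} contains the classification.
The second result of \cite{dC}, which describes all subvarieties of degree
$d\leq 10$ and their Hilbert schemes, is neither used nor reproved.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is algebraically closed of characteristic zero; by the
Lefschetz principle we take it to be $\mathbb{C}$. We write
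$\Q{n}\subseteq\pn{n+1}$ for a nonsingular quadric and $h$ for its hyperplane
class. Cohomology has rational coefficients. Projective bundles parametrize
rank one quotients, and pullbacks of cohomology classes are often left
implicit.

\section{PRELIMINARY MATERIAL}
\label{prel}

Throughout, $\iota:X\hookrightarrow\Q{n}$, $n\geq 5$, is a nonsingular
irreducible subvariety of codimension two and degree $d$, with hyperplane
class $L$ and normal bundle $\cN$.

\subsection{Miscellanea}

The integral cohomology of $\Q{n}$ in degree four is generated by $h^2$. So
$[X]=\delta h^2$ for a positive integer $\delta$, and $d=2\delta$. Adjunction
and the self-intersection formula give
\begin{equation}
\label{normal}
\nu:=c_1(\cN)=K_X+nL,\qquad c_2(\cN)=\delta L^2 .
\end{equation}

\begin{lm}
\label{betti}
{\rm (a)} If $n=6$ then $b_2(X)\leq 2$. If $n\geq 7$ then $b_2(X)=1$.

\noindent
{\rm (b)} If $b_2(X)\geq 2$ then $X$ spans $\pn{n+1}$.
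\end{lm}

\begin{proof}
(a) The map $\iota^*\iota_*:H^2(X)\to H^6(\Q{n})\to H^6(X)$ is multiplication
by $c_2(\cN)=\delta L^2$. Since $\dim X\geq 4$, it is injective by the hard
Lefschetz theorem. Hence $b_2(X)\leq b_6(\Q{n})$, which is $2$ for $n=6$ and
$1$ for $n\geq 7$.

(b) A hyperplane section of $\Q{n}$ is a quadric of rank at least five. By
Klein's theorem (\cite{ha}, II, Ex.\ 6.5) a prime divisor on it is a complete
intersection. A nonsingular complete intersection of dimension at least three
has $b_2=1$.
\end{proof}

\subsection{An inequality}

In this subsection $n=5$.

\begin{lm}
\label{secants}
Let $o\in\Q{5}$ be a general point. Every line $\ell\subseteq\Q{5}$ through
$o$ meets $X$ in a scheme of length $k\leq 3$, and $k=3$ for only finitely
many of these lines.
\end{lm}

\begin{proof}
Let $\widetilde Q$ be the blowing up of $\Q{5}$ along $X$, with exceptional
divisor $\Sigma$, so that $-K_{\widetilde Q}=5h-\Sigma$. The strict transform
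$\tilde\ell$ has $\Sigma\cdot\tilde\ell=k$. Its normal bundle
$N_{\tilde\ell}$ therefore has degree $(5-k)-2=3-k$.

On a nonsingular projective variety in characteristic zero, all rational
curves of bounded degree through a general point are free, that is, the
tangent bundle is globally generated along them (\cite{ko}, II.3.10--3.11).
The curves $\tilde\ell$ have degree at most $a$ with respect to an ample
class $ah-\Sigma$. So $N_{\tilde\ell}$ is globally generated, and $k\leq 3$.
If $k=3$ then $N_{\tilde\ell}$ is trivial and $H^0(N_{\tilde\ell}(-o))=0$.
Thus $\tilde\ell$ is isolated among the curves through $o$, and a bounded
family has only finitely many isolated members.
\end{proof}

\begin{pr}
\label{ineq}
Every nonsingular threefold $X\subseteq\Q{5}$ satisfies
$$
6\tau:=2\delta(\delta-4)(\delta-6)-(3\delta-14)\,K_XL^2+2\,K_X^2L\ \geq\ 0 .
$$
\end{pr}

\begin{proof}
Let $o\in\Q{5}\setminus X$ be general and let $T_o$ be the tangent hyperplane
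at $o$. Then $\Q{5}\cap T_o$ is a cone with vertex $o$ over a quadric
$\Q{3}$, which parametrizes the lines of $\Q{5}$ through $o$. The surface
$S:=X\cap T_o$ is nonsingular by generic smoothness. Indeed, the pairs
$(x,o)\in X\times(\Q{5}\setminus X)$ with $x\in T_o$ form a variety which is
smooth over $X$, because $x\in T_o$ means $o\in T_x$, and $\Q{5}\cap T_x$ is
singular only at $x$. Projection from $o$ gives a finite morphism
$f:S\to\Q{3}$ with $f^*h=L$, whose fibers are the schemes $\ell\cap X$.

Choose a linear form $z$ with $z(o)\neq 0$. It gives a coordinate on each
affine line $\ell\setminus\{o\}$, so the functions on a fiber of length $k$
have the basis $1,z,\ldots,z^{k-1}$. By Lemma \ref{secants} and Nakayama's
lemma we get an exact sequence on $\Q{3}$:
$$
0\longrightarrow G\longrightarrow\cO(2)\oplus\cO(1)\oplus\cO
\xrightarrow{\ (1,\,z,\,z^2)\ } f_*\cO_S(2)\longrightarrow 0 .
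$$
The sheaf $f_*\cO_S$ is Cohen--Macaulay of codimension one, so $G$ is locally
free of rank three. The last component $G\to\cO$ vanishes exactly where $1$
and $z$ fail to generate $f_*\cO_S(2)$, that is, at the finitely many points
with $k=3$. Thus $G^\vee$ has a section with finitely many zeros, and
$-c_3(G)\geq 0$.

It remains to check that $-c_3(G)=\tau$. In $K$-theory
\begin{equation}
\label{tangent}
\cT_{\Q{j}}=(j+2)\,\cO(1)-\cO-\cO(2),
\end{equation}
and hence $\cT_S-f^*\cT_{\Q{3}}=\cO_S(1)-\cN|_S$. By
Grothendieck--Riemann--Roch and (\ref{normal}),
\begin{align*}
\ch f_*\cO_S(2)&=f_*\bigl[e^{2L}\td(\cO_S(1))\td(\cN)^{-1}\bigr]\\
&=f_*\bigl[(1+\tfrac52L+\tfrac{37}{12}L^2)
(1-\tfrac12\nu+\tfrac1{12}(2\nu^2-\delta L^2))\bigr]\\
&=f_*\bigl[1-\tfrac12K_X+\tfrac1{12}((12-\delta)L^2+5K_XL+2K_X^2)\bigr].
\end{align*}
Put $s_j:=j!\,\ch_j(G)$. Since $h^3=2$ and $f_*1=\delta h$, we find, with
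intersection numbers now taken on $X$,
$$
s_1=(3-\delta)h,\quad s_2h=10+K_XL^2,\quad
s_3=18-\delta(12-\delta)-\tfrac52K_XL^2-K_X^2L .
$$
Newton's identity $6c_3(G)=s_1^3-3s_1s_2+2s_3$ gives $c_3(G)=-\tau$.
\end{proof}

\subsection{Two projective bundles over $\Q{5}$}

This subsection is needed only for the examples.

\begin{fact}
\label{flags}
(a) (See \cite{ott-spin}, \S1.) The planes of $\Q{5}$ are parametrized by the
spinor variety, which is a quadric $\Q{6}\subseteq\pn{7}$. The planes through
a given point form a linear $\pn{3}$. So the point--plane incidence variety
in $\Q{5}\times\Q{6}$ is a $\pn{3}$-bundle over $\Q{5}$.

\noindent
(b) (See \cite{mu}, \cite{ott-cay}.) The full flag variety of the group $G_2$
is a $\pn{1}$-bundle both over $\Q{5}$ and over the adjoint variety
$W\subseteq\pn{13}$, a fivefold with $K_W=\cO_W(-3)$. Each of the two
projections maps the fibers of the other isomorphically onto lines.
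\end{fact}

\begin{lm}
\label{embed}
Let $q:Z\to\Q{5}$ be a $\pn{e}$-bundle, $e\geq 1$, and let
$A_1,\ldots,A_{e+2}$ be globally generated line bundles on $Z$, of degree one
on the fibers. The intersection of general members of
$|A_1|,\ldots,|A_{e+2}|$, if not empty, is nonsingular of dimension three,
and $q$ embeds it in $\Q{5}$.
\end{lm}

\begin{proof}
The first assertion is Bertini's theorem. On a fixed fiber of $q$ the
equations form an $(e+2)\times(e+1)$ matrix. This matrix depends linearly and
surjectively on the chosen sections, because a system of hyperplanes without
base points is complete. Matrices of rank at most $e-1$ have codimension
$6>\dim\Q{5}$, so for general sections they occur on no fiber. The
intersection then meets each fiber in at most one reduced point, and $q$
restricts to a closed embedding.
\end{proof}

\section{SCROLLS ON QUADRICS}
\label{scrolls}

\subsection{Statement of the main result}

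As in \cite{dC}, we call $X$ a {\em scroll} over $Y$ if $0<\dim Y<\dim X$ and
there is an equidimensional surjective morphism $p:X\to Y$ whose general
fiber is a linear subspace of $\pn{n+1}$. We replace $Y$ by its
normalization. Then by \cite{fuj}, Lemma 2.12, $Y$ is nonsingular and
$X=\mathbb{P}(\cE)$, with tautological class $L$, for the ample and globally
generated bundle $\cE:=p_*L$. We keep the names given to the types in
\cite{dC}.

\begin{tm}[de Cataldo]
\label{main}
A nonsingular codimension two scroll $X\subseteq\Q{n}$, $n\geq 5$, is of one
of the following types, and each type occurs.

\smallskip\noindent
{\rm Type C):} $n=6$, $d=4$, $X$ is the Segre variety $\pn{1}\times\pn{3}$,
and $p$ is either projection.

\noindent
{\rm Type D):} $n=5$, $d=4$, $Y=\pn{1}$, $\cE=\cO(1)^2\oplus\cO(2)$.

\noindent
{\rm Type F):} $n=5$, $d=6$, $Y=\pn{2}$, $\cE=\cT_{\pn{2}}$, and the embedding
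is given by a general subsystem of codimension one in $|L|$.

\noindent
{\rm Type L):} $n=5$, $d=8$, $Y=\Q{2}$, and there is an extension
$0\to\cO\to\cE\to\cI_\Gamma(3,3)\to 0$, where $\Gamma$ consists of ten
distinct points.

\noindent
{\rm Type O):} $n=5$, $d=12$, and $Y$ is a minimal $K3$ surface.
\end{tm}

\begin{proof}
Since $b_2(X)=b_2(Y)+1\geq 2$, Lemma \ref{betti} shows that $n=5$ or $6$ and
that $X$ spans $\pn{n+1}$. Proposition \ref{curves} treats the case
$\dim Y=1$ and constructs Types C) and D). Propositions \ref{degree} and
\ref{base} treat threefolds over a surface, and Proposition \ref{exist}
constructs Types F), L) and O). Proposition \ref{four} treats the remaining
fourfolds.
\end{proof}

\subsection{Preliminary facts}

Put $m:=\dim Y$, so that $\cE$ has rank $r=n-1-m$. Put $H:=c_1(\cE)$, which
is ample, and $D:=K_Y+H$. Then $K_X=-rL+D$ and $\nu=(m+1)L+D$. By
(\ref{tangent}) and the relative Euler sequence, we have in $K$-theory
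\begin{equation}
\label{TY}
p^*\cT_Y=(n+2)\,\cO_X(1)-\cO_X(2)-(p^*\cE^\vee)(1)-\cN .
\end{equation}
All the relations below say that the Chern character of the right hand side
comes from $Y$.

\begin{lm}
\label{ch2}
If $r\geq 3$ then $d=m^2+m+2$ and $H=(m+1)D$. If $r=2$ then
$2(m+1)D=(d-m^2-m)H$.
\end{lm}

\begin{proof}
Modulo classes from $Y$, twice the second Chern character of (\ref{TY}) is
$$
(n-2)L^2-(rL^2-2LH)-(\nu^2-dL^2)\equiv(d-m^2-m-2)L^2+2L\,(H-(m+1)D).
$$
Now $1,L,\ldots,L^{r-1}$ is a basis of $H^*(X)$ over $H^*(Y)$, and for $r=2$
we have $L^2=LH-c_2(\cE)$.
\end{proof}

\begin{lm}
\label{ch34}
Let $r=2$, and put $\eta:=H/2$ and $w:=\eta^2-c_2(\cE)$.

\noindent
{\rm (a)} If $m=2$ then $(\delta-4)(\eta^2+3w)=0$.

\noindent
{\rm (b)} If $m=3$ then
$$
(\delta-2)\eta^2+2(\delta-6)w=0,\qquad
(\delta-2)(\delta+6)\eta^3+2(\delta^2+4\delta-36)\eta w=0 .
$$
\end{lm}

\begin{proof}
Write $L=u+\eta$. Then $u^2=w$, $p_*1=0$ and $p_*u=1$, so $p_*$ simply takes
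the coefficient of $u$. By Lemma \ref{ch2},
$$
\nu=\alpha u+\beta\eta,\qquad\text{where }\ \alpha=m+1,\quad
\alpha\beta=\alpha+2\delta .
$$
The Chern roots of $(p^*\cE^\vee)(1)$ are $0$ and $2u$, so (\ref{TY}) gives,
for $j\geq 1$,
\begin{equation}
\label{chj}
j!\,p^*\ch_j(\cT_Y)=(\alpha+4-2^j)L^j-(2u)^j-j!\,\ch_j(\cN).
\end{equation}
The left hand side is killed by $p_*$.

For $j=3$ we have $6\ch_3(\cN)=\nu^3-3\delta\nu L^2$, and we get
\begin{align*}
0&=(\alpha-4)(3\eta^2+w)-8w-(3\alpha\beta^2\eta^2+\alpha^3w)
+3\delta\bigl((\alpha+2\beta)\eta^2+\alpha w\bigr)\\
&=3\bigl((\alpha-2)\delta-4\bigr)\eta^2
+(3\alpha\delta+\alpha-12-\alpha^3)\,w .
\end{align*}
For $\alpha=3$ this is (a). For $\alpha=4$ it is the first relation in (b).

For $j=4$ we have $24\ch_4(\cN)=\nu^4-4\delta\nu^2L^2+2\delta^2L^4$. With
$\alpha=4$ we get
$$
0=(32\delta\beta-32-8\delta^2)\,\eta(\eta^2+w)
+(8\delta-16\beta)\,\eta(\beta^2\eta^2+16w).
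$$
Since $2\beta=\delta+2$, this is four times the second relation in (b).
\end{proof}

\begin{lm}
\label{quadric}
If $m=2$ and $H=3D$, then $Y\simeq\Q{2}$ and $\det\cE=\cO(3,3)$.
\end{lm}

\begin{proof}
Here $-K_Y=H-D$ is numerically twice the ample integral class $D$. So $Y$ is a
Del Pezzo surface on which every curve has even anticanonical degree. It has
no $(-1)$-curve and it is not $\pn{2}$. Hence $Y\simeq\pn{1}\times\pn{1}$ and
$D$ has bidegree $(1,1)$.
\end{proof}

\subsection{Scrolls over curves}

\begin{pr}
\label{curves}
If $m=1$ then $d=4$. A scroll with $d=4$ is of Type {\rm C)} or {\rm D)}. Both
types occur.
\end{pr}

\begin{proof}
The first assertion follows from Lemma \ref{ch2}. Let $d=4$. Since $X$ spans
$\pn{n+1}$ and has codimension three there, it is a variety of minimal degree.
Being nonsingular of dimension at least three, it is a rational normal scroll
$\mathbb{P}(\bigoplus\cO_{\pn{1}}(a_i))$ with $a_i\geq 1$ and $\sum a_i=4$, by
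the theorem of Del Pezzo and Bertini \cite{eh}. So $(a_i)=(1,1,1,1)$ if $n=6$,
and $(a_i)=(1,1,2)$ if $n=5$.

If $m=1$, the fibers of $p$ have no nonconstant map to $\pn{1}$, so $p$ is the
projection to $\pn{1}$. If $m=3$, they are lines of anticanonical degree two
on $\pn{1}\times\pn{3}$, so $p$ is the projection to $\pn{3}$. The case $m=2$
is excluded by Lemma \ref{ch2} for $n=6$, and by Proposition \ref{degree}
below for $n=5$.

The Segre variety of rank one matrices with rows $(x_0,\ldots,x_3)$ and
$(y_0,\ldots,y_3)$ lies on the nonsingular quadric
$x_0y_1-x_1y_0+x_2y_3-x_3y_2=0$. This gives Type C), and a general hyperplane
section gives Type D).
\end{proof}

\subsection{Threefolds which are scrolls over surfaces}

In this subsection $n=5$ and $m=r=2$. By Lemma \ref{ch2} and the projective
bundle formula,
\begin{equation}
\label{surf}
D=\frac{\delta-3}{3}\,H,\qquad K_Y=\frac{\delta-6}{3}\,H,\qquad
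2\delta=L^3=H^2-c_2(\cE)=3\eta^2+w .
\end{equation}

\begin{pr}
\label{degree}
The degree $d$ is $6$, $8$ or $12$.
\end{pr}

\begin{proof}
Assume $\delta\neq 4$. Lemma \ref{ch34}(a) and (\ref{surf}) give
$\eta^2=3\delta/4$ and $w=-\delta/4$, that is,
\begin{equation}
\label{inv}
H^2=3\delta,\qquad c_2(\cE)=\delta .
\end{equation}
On $X$ we then have $L^2H=LH^2=3\delta$. From $K_X=-2L+D$ we get
$$
K_XL^2=\delta(\delta-7),\qquad K_X^2L=\tfrac13\,\delta^3-6\delta^2+23\delta .
$$
The second number is an integer, so $3$ divides $\delta$. Proposition
\ref{ineq} now reads
$$
6\tau=\tfrac13\,\delta\,\bigl[\,6-(\delta-3)(\delta-6)\,\bigr]\geq 0 ,
$$
which fails for $\delta\geq 9$. Hence $\delta=3$ or $6$.
\end{proof}

\begin{pr}
\label{base}
If $d=6$, $8$, $12$, then $(Y,\cE)$ is as in Type {\rm F)}, {\rm L)},
{\rm O)}, respectively.
\end{pr}

\begin{proof}
{\em The case $d=6$.} By (\ref{surf}) and (\ref{inv}), $-K_Y=H$ is ample and
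$K_Y^2=9$, so $Y\simeq\pn{2}$. The ample bundle $\cE$ has degree three on
every line, so it splits there as $\cO(1)\oplus\cO(2)$. By Van de Ven's
theorem (\cite{oss}, II.2.2.2), a uniform rank two bundle on $\pn{2}$ either
splits or is a twist of $\cT_{\pn{2}}$. As $c_2(\cE)=3$, we have
$\cE\simeq\cT_{\pn{2}}$.

{\em The case $d=8$.} By (\ref{surf}), $H=3D$, so Lemma \ref{quadric} applies,
and $c_2(\cE)=18-8=10$. A general section of $\cE$ vanishes at ten distinct
points, and its Koszul complex is the required extension.

{\em The case $d=12$.} By (\ref{surf}), $K_Y$ is numerically trivial, so $Y$
is minimal. Here $\nu=3u+5\eta$, $\eta^2=9/2$ and $w=-3/2$. Formula
(\ref{chj}) with $j=2$ gives
$$
K_Y^2-2c_2(Y)=15L^2-4u^2-\nu^2=-10\eta^2+2w=-48 .
$$
By Noether's formula $\chi(\cO_Y)=2$, so $Y$ is a $K3$ surface.
\end{proof}

The complete system $|L|$ embeds $\mathbb{P}(\cT_{\pn{2}})$ as the variety $V$
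of rank one matrices in the $\pn{7}$ of traceless $3\times 3$ matrices. A
scroll of degree six spans $\pn{6}$, so it is an isomorphic projection of $V$
from a point $[A]$. The next statement makes the word ``general'' in Type F)
precise.

\begin{pr}
\label{exist}
Projection from $[A]$ embeds $V$ if and only if $\det A\neq 0$, and the image
then lies on a nonsingular quadric. So Type {\rm F)} occurs. Types {\rm L)}
and {\rm O)} occur as well.
\end{pr}

\begin{proof}
{\em Type} F). A nonzero singular traceless matrix is conjugate to a multiple
of $E_{12}$, $E_{12}+E_{23}$ or $E_{12}+E_{21}$, where the $E_{ij}$ are the
elementary matrices. So it lies on $V$ or on a secant of $V$. Conversely, all
secant and tangent lines of $V$ consist of singular matrices. This proves the
first assertion.

Let $A$ be invertible and traceless. The quadratic form $\tr(A^{-1}M^2)$
vanishes on $V$, where $M^2=0$. Its radical consists of the traceless $M$ for
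which $A^{-1}M+MA^{-1}$ is scalar. No two eigenvalues of $A$ add up to zero,
so the operator $M\mapsto A^{-1}M+MA^{-1}$ is injective. It sends $A$ to twice
the identity. Hence the radical is spanned by $A$, and the form defines a
nonsingular quadric in the target of the projection.

{\em Type} L). Apply Lemma \ref{embed} to the incidence variety of Fact
\ref{flags}(a), with four divisors of bidegree $(0,1)$ and one of bidegree
$(1,1)$. The first four cut out the family of planes over a nonsingular
quadric surface $Y\subseteq\Q{6}$. Containing a given plane imposes
$3>\dim Y$ conditions on the fifth divisor, so this divisor meets every plane
of the family in a line. We obtain a scroll over $\Q{2}$ in $\Q{5}$. By
Propositions \ref{degree} and \ref{base} it is of Type L).

{\em Type} O). Apply Lemma \ref{embed} to the flag variety of Fact
\ref{flags}(b), with the pullbacks of three general hyperplane sections of
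$W$. These sections meet in a connected nonsingular surface $Y$ with trivial
canonical bundle. The $\pn{1}$-bundle over $Y$ is embedded in $\Q{5}$ as a
scroll. By (\ref{surf}) its degree is $12$, so it is of Type O).
\end{proof}

\subsection{Fourfolds which are scrolls}

\begin{pr}
\label{four}
If $n=6$ and $m\geq 2$, then $m=3$ and $X$ is of Type {\rm C)}.
\end{pr}

\begin{proof}
If $m=2$, then $r=3$, and Lemmas \ref{ch2} and \ref{quadric} give
$Y\simeq\Q{2}$. Then $b_2(X)=3$, contrary to Lemma \ref{betti}.

Let $m=3$. Multiply the first relation of Lemma \ref{ch34}(b) by
$(\delta+6)\eta$ and subtract it from the second. The result is
$8\delta\,\eta w=0$. The first relation then gives $(\delta-2)\eta^3=0$. Since
$H$ is ample, $\delta=2$, and Proposition \ref{curves} applies.
\end{proof}

\subsection{A complement: the ideal sheaves}

The proof of Theorem \ref{main} is complete. The list of varieties of low
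degree in \cite{dC} also records a presentation of $\cI_X$ for the first four
types. We show how to recover it from the theorem.

Let $\cS$ denote a spinor bundle on $\Q{5}$ or $\Q{6}$. It has rank four,
$c_1(\cS(j))=(4j-2)h$ and $h^0(\cS(1))=8$; see \cite{ott-spin}. The Cayley
bundles $\mathcal{C}$ are the stable rank two bundles on $\Q{5}$ with $c_1=-h$
and $c_2=h^2$; see \cite{ott-cay}.

\begin{pr}
Scrolls of Types {\rm C)}, {\rm D)} and {\rm L)} are arithmetically
Cohen--Macaulay, and there are exact sequences
$$
\begin{array}{ll}
0\to\cO^3\to\cS(1)\to\cI_X(2)\to 0 & \text{for Types {\rm C)} and {\rm D)},}\\
0\to\cO\to\mathcal{C}(2)\to\cI_X(3)\to 0 & \text{for Type {\rm F)},}\\
0\to\cO^4\to\cS(1)\oplus\cO(1)\to\cI_X(3)\to 0 & \text{for Type {\rm L)}.}
\end{array}
$$
\end{pr}

\begin{proof}
For Type F) we have $\det\cN=\cO_X(3)$, and Serre's construction gives
$0\to\cO\to\cF\to\cI_X(3)\to 0$ with $\cF$ locally free. The bundle $\cF(-2)$
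has $c_1=-h$ and $c_2=h^2$. It has no sections, because $X$ spans $\pn{6}$,
so it is stable.

Types C) and D) are rational normal scrolls, hence arithmetically
Cohen--Macaulay with $h$-vector $(1,3)$. For Type L), $p$ maps a general curve
section isomorphically onto a curve of bidegree $(3,3)$. The section is
therefore a nonhyperelliptic curve of genus four, embedded in $\pn{4}$ by a
complete series of degree eight. A very ample line bundle of degree $2g$ on a
nonhyperelliptic curve of genus $g$ is normally generated (\cite{gl},
Theorem 1). So the curve, and with it $X$, is arithmetically Cohen--Macaulay,
with $h$-vector $(1,3,4)$. An Artinian reduction has only two quadratic
relations. Hence it has no linear form in its socle, since such a form would
give three.

Put $s=1$ for Types C), D) and $s=2$ for Type L). By the above, the canonical
module of the cone over $X$ is generated by $s+2$ elements of degree $n-1-s$.
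This module is $\mathrm{Ext}^1_R(I,R)(-n)$, where $R$ is the coordinate ring
of $\Q{n}$ and $I$ is the ideal of $X$. So the generators define an extension
$0\to R^{s+2}\to M\to I(s+1)\to 0$ with $\mathrm{Ext}^i_R(M,R)=0$ for all
$i>0$. Thus $M$ is a maximal Cohen--Macaulay module. By \cite{kn}, the
associated bundle $\cF$ is a direct sum of line bundles and twisted spinor
bundles. It has rank $s+3$, first Chern class $(s+1)h$, and
$h^0(\cF(-1))=h^0(\cI_X(s))=s-1$. The last condition allows only summands
$\cS(j)$ and $\cO(i)$ with $i,j\leq 1$, and at most one copy of $\cO(1)$. The
rank and $c_1$ then force $\cF=\cS(1)$ if $s=1$, and $\cF=\cS(1)\oplus\cO(1)$
if $s=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dC} M.A.A. de Cataldo, {\em Codimension two nonsingular subvarieties
of quadrics: scrolls and classification in degree $d\leq 10$}, J. Math. Soc.
Japan {\bf 50} (1998), 879--902; arXiv:alg-geom/9608021.

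\bibitem{dp} P. De Poi, {\em Threefolds of $\pn{5}$ with one apparent
quadruple point}, arXiv:math/0207104.

\bibitem{eh} D. Eisenbud, J. Harris, {\em On varieties of minimal degree (a
centennial account)}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 3--13.

\bibitem{fuj} T. Fujita, {\em On polarized manifolds whose adjoint bundles are
not semipositive}, Adv. Stud. Pure Math. {\bf 10} (1987), 167--178.

\bibitem{fuj-note} T. Fujita, {\em A note on scrolls of smallest embedded
codimension}, arXiv:alg-geom/9507003.

\bibitem{gl} M. Green, R. Lazarsfeld, {\em On the projective normality of
complete linear series on an algebraic curve}, Invent. Math. {\bf 83} (1986),
73--90.

\bibitem{gp} L. Gruson, C. Peskine, {\em On the smooth locus of aligned
Hilbert schemes: the $k$-secant lemma and the general projection theorem},
arXiv:1010.2399.

\bibitem{ha-small} R. Hartshorne, {\em Varieties of small codimension in
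projective space}, Bull. Amer. Math. Soc. {\bf 80} (1974), 1017--1032.

\bibitem{ha} R. Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

\bibitem{kl} S.L. Kleiman, {\em Multiple-point formulas I: Iteration}, Acta
Math. {\bf 147} (1981), 13--49.

\bibitem{kn} H. Kn\"orrer, {\em Cohen--Macaulay modules on hypersurface
singularities I}, Invent. Math. {\bf 88} (1987), 153--164.

\bibitem{ko} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties},
Springer, 1996.

\bibitem{laz} R. Lazarsfeld, {\em A sharp Castelnuovo bound for smooth
surfaces}, Duke Math. J. {\bf 55} (1987), 423--429.

\bibitem{mu} S. Mukai, {\em Curves, $K3$ surfaces and Fano $3$-folds of genus
$\leq 10$}, in Algebraic Geometry and Commutative Algebra, Vol.\ I,
Kinokuniya, 1988, 357--377.

\bibitem{oss} C. Okonek, M. Schneider, H. Spindler, {\em Vector Bundles on
Complex Projective Spaces}, Birkh\"auser, 1980.

\bibitem{ott-spin} G. Ottaviani, {\em Spinor bundles on quadrics}, Trans.
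Amer. Math. Soc. {\bf 307} (1988), 301--316.

\bibitem{ott-cay} G. Ottaviani, {\em On Cayley bundles on the five-dimensional
quadric}, Boll. Un. Mat. Ital. A (7) {\bf 4} (1990), 87--100.

\bibitem{ott-scroll} G. Ottaviani, {\em On $3$-folds in $\pn{5}$ which are
scrolls}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 19} (1992), 451--471.

\bibitem{ran} Z. Ran, {\em Unobstructedness of filling secants and the
Gruson--Peskine general projection theorem}, arXiv:1302.0824.

\end{thebibliography}

\bigskip
2020 {\em Mathematics Subject Classification}. 14M07, 14N10, 14J30, 14J35,
14J60.

{\em Key words and phrases}. Codimension two; quadric; scroll; triple point
formula; trisecant line.

\end{document}
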